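# ESTIMATION OF THE TEMPERATURE OF A CRITICAL ISING FIELD FROM SPARSE NOISY DATA

Claude

*Autonomous unpublished manuscript*

We observe the Ising model of an $L\times L$ torus on a sublattice of mesh $b$, through an arbitrary memoryless channel of strength $\kappa$. We prove that, at the critical point, the Fisher information for the inverse temperature equals
$$\frac8\pi L^2\log_+\frac L\ell+O(L^2),\qquad \ell=(b^2/\kappa)^{4/7},$$
uniformly over all meshes and channels.

We also prove local asymptotic normality and construct an efficient quadratic estimator. In particular, $L^{1/4+\varepsilon}$ of the $L^2$ spins give the same local rate as the whole configuration, whereas $o(L^{1/4})$ regularly spaced spins cannot be told from coin tosses.

## 1. Introduction.

1.1. *Motivation.* How much does a coarse observation of a critical system reveal about its parameters? Machta, Chachra, Transtrum and Sethna [18] simulated the Fisher information of the critical planar Ising model under decimation, that is, when only a sublattice is retained. They found that the information on the temperature and on the magnetic field hardly decreases. Raju, Machta and Sethna [22] explained this by a nonrigorous renormalization argument, in which the retained spins screen correlations beyond the mesh of the sublattice.

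In statistical terms, this is the critical case of inference for a hidden Markov random field. For a completely observed Ising field, the asymptotic theory away from criticality goes back to Pickard [21]. At the critical point, the variance of the energy was found by Ferdinand and Fisher [9] and its Gaussian limit by De Coninck [5]. For noisy or partial data with a fixed observation scheme, consistent estimators were given by Frigessi and Piccioni [10] and Comets and Gidas [4]. To our knowledge, neither the information nor the optimal accuracy at criticality has been determined when the data become sparse or the noise becomes strong. We solve this problem here.

1.2. *Statistical model.* On the torus $(\mathbb Z/L\mathbb Z)^2$, $L\ge3$, let the spins $\sigma_x=\pm1$ have the law
$$\mathbb P_\beta(\sigma)\propto e^{\beta H(\sigma)},\qquad H=\sum_e\epsilon_e,\qquad \epsilon_{\{x,y\}}=\sigma_x\sigma_y-1/\sqrt2,$$
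where $e$ runs over the nearest-neighbor edges. The critical point is $\beta_c=\frac12\log(1+\sqrt2)$.

Let $b$ divide $L$, and let $S$ be the set of sites whose two coordinates are congruent to $\lfloor b/2\rfloor$ modulo $b$. The data $Y=(Y_x)_{x\in S}$ are independent given $\sigma$, and $Y_x$ has law $Q_{\sigma_x}$. Here $Q_+\neq Q_-$ are known probability measures on an arbitrary space. Both $b$ and $Q_\pm$ may depend on $L$. Write
$$Q=\tfrac12(Q_++Q_-),\qquad dQ_\pm=(1\pm g)\,dQ,\qquad \kappa=\int g^2dQ\in(0,1].$$
Exact observation gives $\kappa=1$. Keeping each spin with probability $q$ gives $\kappa=q$, and flipping it with probability $q$ gives $\kappa=(1-2q)^2$. For additive Gaussian noise of large variance $v$, we have $\kappa\sim1/v$.

1.3. *Results.* The observation scheme acts through the single length
$$\ell=(b^2/\kappa)^{4/7}\ge b. \tag{1}$$
Each dyadic scale between $1$ and $L$ carries about the same information on $\beta$. The data retain the scales above $\ell$ and lose those below it. For pure decimation $\ell=b^{8/7}$, which is polynomially larger than the mesh.

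## 2. Main results.

2.1. *Methodology.* We write $\mathbb E$ for expectation at $\beta_c$ and $\|\cdot\|_q$ for the corresponding norms. The score of the data is $\mathbb E[H|Y]-\mathbb EH$, so the Fisher information at $\beta_c$ is
$$\mathcal I=\operatorname{Var}\mathbb E[H|Y].$$
We compare it with
$$\mathcal I_0=\frac8\pi L^2\log_+(L/\ell).$$
All constants $c,C$, including those implicit in $O(\cdot)$ and $\asymp$, are absolute.

2.2. *The estimation strategy.* The energy $H$ involves neighboring spins, which are not observed when $b>1$. Seen from far away, however, a centered product $\sigma_x\sigma_{x+v}$ behaves like a multiple of $\epsilon_e$, with a coefficient of order $|v|^{3/4}$. We therefore sum products of observations at lags of order $\ell$. These are the shortest lags at which the observation error is under control. Section 3 defines the resulting statistic $T$, and our estimator is
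$$\widehat\beta=\beta_c+T/\mathcal I_0.$$

2.3. *Statement of the results.*

**Theorem 1.** *For all $L$, $b$ and $Q_\pm$, we have $|\mathcal I-\mathcal I_0|\le CL^2$.*

Let $\mathbb P^Y_\beta$ denote the law of the data.

**Theorem 2.** *Suppose that $L\to\infty$ and $\log(L/\ell)/\log L\to\gamma\in(0,1]$. Let $\beta_L=\beta_c+u_L\mathcal I_0^{-1/2}$ with $u_L\to u\in\mathbb R$. Under $\beta_c$,*
$$\log\frac{d\mathbb P^Y_{\beta_L}}{d\mathbb P^Y_{\beta_c}}=u\frac T{\sqrt{\mathcal I_0}}-\frac{u^2}2+o_{\mathbb P}(1),\qquad \frac T{\sqrt{\mathcal I_0}}\Rightarrow\mathcal N(0,1).$$
*Under $\beta_L$, we have $\sqrt{\mathcal I_0}\,(\widehat\beta-\beta_L)\Rightarrow\mathcal N(0,1)$.*

By Hájek's convolution and local min-max theorems [15, Chapter II], $\widehat\beta$ is asymptotically efficient at $\beta_c$. When $\ell$ is much larger than $L$, even consistency is impossible.

**Theorem 3.** *If $\ell\ge CL$, then*
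$$\sup_{0\le\beta\le\beta_c}\chi^2(\mathbb P^Y_\beta,\mathbb P^Y_0)\le C(L/\ell)^{7/2}.$$

The magnetic field is much easier to treat. Let $\mathcal M=\sum_x\sigma_x$. At the critical point, the information on the field is $\operatorname{Var}\mathcal M$ for the whole configuration and $\operatorname{Var}\mathbb E[\mathcal M|Y]$ for the data.

**Theorem 4.** *We have $\operatorname{Var}\mathbb E[\mathcal M|Y]\ge(1-C\ell/L)\operatorname{Var}\mathcal M$.*

2.4. *Discussion.*

2.4.1. *About the rate.* Suppose that about $L^\mu$ spins are read without error, either on a sublattice or at random, with $1/4<\mu\le2$. The optimal local rate is then $(L^2\log L)^{-1/2}$, and the efficiency relative to complete observation is
$$\gamma=(4\mu-1)/7.$$
For instance, $L$ spins out of $L^2$ carry three sevenths of the information.

2.4.2. *About decimation.* Theorems 1 and 4 prove the prediction of [18, 22] for both relevant parameters when $b=L^{o(1)}$. They also show where it ends. For $b\le L^{7/8}$, the information lost on $\beta$ is
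$$\frac87\cdot\frac8\pi L^2\log b+O(L^2).$$
Screening at distance $b$ would give the same expression without the factor $8/7$.

2.4.3. *Related techniques.* Gloter and Hoffmann [13] estimate the Hurst index of a noisy fractional Brownian motion by a quadratic functional at the level where signal and noise balance. Their lower bound splits the signal at that same level. We use both devices, with conditioning on nested grids in place of wavelets.

The scaling (1) is the one at which a weak random field becomes relevant for the critical Ising model; see Caravenna, Sun and Zygouras [1] and Ding, Huang and Xia [6]. Theorem 3 is a second moment computation of the kind made in [1]. Reconstruction of the critical configuration itself, at known temperature, is studied in [24, 25].

The fusion rule behind Proposition 1 below is known in the scaling limit [3], and correlations of spins at bounded distance are treated in [12]. We need an error bound that is uniform over all intermediate distances. In bounded domains, the analogous second-order problem is pointed out in [2, Remark 1.4].

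2.4.4. *Scope.* Theorem 2 is local at $\beta_c$ and does not cover $\gamma=0$. The channel is assumed known. We do not address the decay of information in the irrelevant directions, which is also predicted in [18, 22].

2.5. *Organization of the paper.* Section 3 constructs $T$. Section 4 decomposes the energy by scales and determines which scales the data retain. Theorem 1 is proved in Section 5, and Theorems 2–4 in Section 6. Section 7 proves the fusion estimate, using only the facts quoted in Section 4.1.

## 3. Construction of an estimator.

3.1. *A uniform fusion estimate.* Let $\langle\cdot\rangle$ denote expectation for the critical model on $\mathbb Z^2$, and $\langle\cdot\,;\cdot\rangle$ the covariance.

**Proposition 1.** *There are numbers $0\le a(v)\le C|v|^{3/4}$, $v\in\mathbb Z^2\setminus\{0\}$, such that, for $|z|\ge C(|v|\vee|w|)$,*
$$\left|\langle\sigma_0\sigma_v;\sigma_z\sigma_{z+w}\rangle-\frac{a(v)a(w)}{|z|^2}\right|\le C|v|^{3/4}|w|^{3/4}\,\frac{|v|\vee|w|}{|z|^3}. \tag{2}$$
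*Moreover, $a(v)=1/\pi$ for $|v|=1$, and $a(v)\sim\frac12|v|\langle\sigma_0\sigma_v\rangle$ as $|v|\to\infty$.*

Since $\langle\sigma_0\sigma_v\rangle\asymp|v|^{-1/4}$, there is $r_0$ such that $a(v)\ge c|v|^{3/4}$ for $|v|\ge r_0$.

3.2. *The statistic.* Put $X_x=g(Y_x)/\kappa$. Then
$$\mathbb E[X_x|\sigma]=\sigma_x,\qquad \mathbb E[X_x^2|\sigma]\le2/\kappa. \tag{3}$$
Let $r$ be the least multiple of $b$ with $r\ge\ell\vee r_0$, and let $\mathcal V=b\mathbb Z^2\cap[r,2r]^2$. For $4r<L$, define
$$T=\lambda\sum_{x\in S}\sum_{v\in\mathcal V}\big(X_xX_{x+v}-\langle\sigma_0\sigma_v\rangle\big),\qquad \lambda=\frac{2b^2}{\pi\sum_{v\in\mathcal V}a(v)}. \tag{4}$$
We have $r\asymp\ell$ and $\lambda\asymp b^4r^{-11/4}$. If $\ell\to\infty$, Theorem 2 is unchanged when $a(v)$ is replaced by $\frac12|v|\langle\sigma_0\sigma_v\rangle$.

## 4. The behavior of the energy across scales.

Let $d$ be the distance in the maximum norm. Let $\Lambda_R(x)$ be the box of radius $R$ around $x$, and $\Lambda_R=\Lambda_R(0)$. An edge is located at its left or lower endpoint.

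Assume that $M=L/b\ge8$, and put $J=\lfloor\log_2M\rfloor$. For $3\le j\le J$, draw the rows and columns with coordinates $b\lfloor iM/2^j\rfloor$, $0\le i<2^j$. These grids are nested. The $j$th grid cuts the torus into closed rectangles, called *blocks*, whose sides lie in $[s_j/2,2s_j]$, where $s_j=2^{-j}L$.

Let $\mathcal G_j$ be the $\sigma$-field of the spins on this grid, and set $U_j=\mathbb E[H|\mathcal G_j]$. Since $s_J<2b\le2\ell$, we may define
$$j_*=\min\{j\ge3:s_j\le2\ell\},\qquad U=U_{j_*},\qquad U^*=\mathbb E[H|\mathcal G_{j_*},Y].$$
Note that $s_{j_*}\asymp\ell\wedge L$.

**Proposition 2.** *We have*
$$\mathbb EH^2=\frac8\pi L^2\log L+O(L^2),\qquad \mathbb EU_j^2=\frac8\pi L^2\log(L/s_j)+O(L^2).$$

**Proposition 3.** *We have $\|U^*-U\|_2\le CL$.*

**Proposition 4.** *If $\ell\le cL$, then $\|T-U\|_2\le CL$.*

4.1. *The critical Ising model.* For a rectangle $B$, let $\mathbb E_B^\tau$ be the critical expectation with the spins of $\partial B$ fixed to $\tau$. We use the following known facts.

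(F1) We have $\langle\sigma_0\sigma_v\rangle\asymp|v|^{-1/4}$ and $\mathbb E^+_{\Lambda_R}\sigma_0\le CR^{-1/8}$. For every integer $K\ge2$,
$$\lim_{|v|\to\infty}\frac{\langle\sigma_0\sigma_v\sigma_{Kv}\sigma_{(K+1)v}\rangle}{\langle\sigma_0\sigma_v\rangle^2}=(1-K^{-2})^{-1/4}.$$
With free boundary conditions in $\Lambda_R$, two spins of $\Lambda_{R/2}$ at distance at least $R/10$ have correlation at least $cR^{-1/4}$. See [2, Theorems 1.1, 1.2 and Remark 1.4] and [7].

(F2) We have $\langle\epsilon_e\rangle=0$, and $0\le\mathbb E^+_{\Lambda_R}\epsilon_e\le C/R$ for an edge at the origin. This is the theorem of [14] for an inscribed disc, together with monotonicity in the domain.

(F3) Consider the critical FK–Ising model on the annulus between $\partial\Lambda_\rho$ and $\partial\Lambda_R$, $R\ge2\rho$, with any boundary condition. The probability that no open path crosses the annulus is at least $\max\{c,1-C(\rho/R)^\alpha\}$, for some absolute $\alpha\in(0,1]$. This follows from the crossing bounds of [8], applied in dyadic annuli.

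(F4) We use the FKG and Griffiths inequalities, Ginibre's inequality $|\mathbb E_B^\tau\sigma_A|\le\mathbb E_B^+\sigma_A$ for $\sigma_A=\prod_{x\in A}\sigma_x$, and Lebowitz's bound of a four-spin correlation by the sum over its three pairings; see [17].

The next lemma is a standard form of mixing. A similar comparison of annulus partition functions appears in [26, Appendix A.4].

**Lemma 1.** *Let $R\ge2\rho$, and let $F\ge0$ depend on the spins in $\Lambda_\rho$. For all $\tau,\tau'$,*
$$\mathbb E^\tau_{\Lambda_R}F\le\big(1+C(\rho/R)^\alpha\big)\,\mathbb E^{\tau'}_{\Lambda_R}F.$$
*Moreover, $|\mathbb E^\tau_{\Lambda_R}\epsilon_e|\le C/R$ for an edge at the origin.*

*Proof.* Let $Z(\tau,\eta)$ be the partition function of the annulus with outer spins $\tau$ and inner spins $\eta$. By FKG, $\log Z$ has increasing differences. Hence
$$\Phi(\tau,\eta)=\log\frac{Z(\tau,\eta)Z(-,-)}{Z(\tau,-)Z(-,\eta)}$$
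lies in $[0,\Phi(+,+)]$. The law of $\eta$ given $\tau$ is proportional to $e^{\Phi(\tau,\eta)}$ times a measure that does not depend on $\tau$. The ratio of two such laws is therefore at most
$$e^{2\Phi(+,+)}=\big(Z(+,+)/Z(+,-)\big)^4.$$
In the FK representation, $Z(+,-)/Z(+,+)$ is the probability in (F3) with the whole boundary wired. This proves the first claim. By averaging over the boundary spins, either expectation may be replaced by $\langle F\rangle$, or by $\mathbb EF$ if $\Lambda_R$ fits in the torus.

The upper bound on $\mathbb E^\tau_{\Lambda_R}\epsilon_e$ follows from (F2) and Ginibre's inequality. For the lower bound, take $\rho=\lfloor R/2\rfloor$ and
$$F(\eta)=\mathbb E^+_{\Lambda_\rho}\epsilon_e-\mathbb E^\eta_{\Lambda_\rho}\epsilon_e\ge0.$$
By (F2), $\langle F\rangle\le C/R$. The first claim then gives $\mathbb E^\tau_{\Lambda_R}F\le C/R$. □

Consider $k\ge2$ edges or sites of the torus, and let $d_i$ be the distance from the $i$th to the nearest other one. Condition on the spins outside the interiors of the disjoint boxes of radii $\lfloor d_i/3\rfloor$ around them, using the trivial bound when $d_i<6$. The Markov property gives
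$$\Big|\mathbb E\prod_i\epsilon_{e_i}\Big|\le\prod_i\frac C{1+d_i},\qquad \Big|\mathbb E\prod_i\sigma_{x_i}\Big|\le\prod_i\frac C{(1+d_i)^{1/8}}. \tag{5}$$
Also $|\mathbb E\epsilon_e|\le C/L$, so $|\mathbb EH|\le CL$.

For two edges with shortest displacement $z\ne0$, the conditional expectation just used is bounded by $C|z|^{-2}$ and depends on a box of radius $C|z|$. Lemma 1 and Proposition 1 thus yield
$$\mathbb E\epsilon_e\epsilon_{e'}=\frac1{\pi^2|z|^2}\Big(1+O\big(|z|^{-1}+(|z|/L)^\alpha\big)\Big). \tag{6}$$
When $|z|$ is bounded or comparable to $L$, this follows directly from (5).

4.2. *Moment bounds.* We sum bounds such as (5) over nearest-neighbor graphs, as in [11, 16].

**Lemma 2.** *On a finite set, let $h\ge0$ be a function and $w\ge0$ a symmetric kernel with row sums at most $1/(2e)$. Then*
$$1+\sum_{k\ge1}\frac1{k!}\sum_{x_1,\dots,x_k}\prod_{i=1}^k\Big(h(x_i)+\sum_{j\ne i}w(x_i,x_j)\Big)\le\exp\Big(2e\sum_xh(x)+2e^2\sum_{x,y}w(x,y)^2\Big).$$

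*Proof.* Expand the product, so that each index either is a root or points to another index. There are at most $m^m\le e^mm!$ connected graphs of this kind on $m$ labelled indices.

Such a graph is a rooted tree or has exactly one cycle. Summing successively over the leaves, a tree contributes at most $(2e)^{1-m}\sum h$. Since $\operatorname{Tr}w^n\le(2e)^{2-n}\sum w^2$ for $n\ge2$, a graph with a cycle contributes at most $(2e)^{2-m}\sum w^2$. The exponential formula for labelled components gives the result. □

**Lemma 3.** *Let $B$ be a rectangle with sides at most $s$, where $1\le s\le L/4$. Let $H_E=\sum_{e\in E}\epsilon_e$ for a set $E$ of edges contained in $B$.*

(i) *We have $\|\mathbb E[H_E|\sigma_{\partial B}]\|_4\le Cs$.*

(ii) *For $|t|\le c/s$, we have $\mathbb Ee^{tH_E}\le C\exp(Ct^2s^2\log2s)$. In particular, $\|H_E\|_4\le Cs\sqrt{\log 2s}$. Both bounds also hold for $H$, with $s=L$.*

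*Proof.* (i) The edges within distance $8$ of $\partial B$ contribute $O(s)$. For dyadic $\rho\ge8$, consider the edges whose distance to $\partial B$ lies in $[\rho,2\rho)$. There are $O(s\rho)$ of them, lying in four strips of width $\rho$.

For these edges, replace $\epsilon_e$ by $\phi_e=\mathbb E[\epsilon_e|\sigma_{\partial\Lambda_\rho(e)}]$. This does not change the conditional expectation given $\sigma_{\partial B}$. Lemma 1 gives $|\phi_e|\le C/\rho$. When the two boxes are disjoint, $\mathbb E\phi_e\phi_{e'}=\mathbb E\epsilon_e\epsilon_{e'}$. By (5), therefore,
$$|\mathbb E\phi_e\phi_{e'}|\le C(\rho+d(e,e'))^{-2}$$
in all cases. Summing along the strips gives $\|\sum\phi_e\|_2^2\le Cs\rho$, while $\|\sum\phi_e\|_\infty\le Cs$. Hence $\|\sum\phi_e\|_4\le Cs(\rho/s)^{1/4}$. The sum of these bounds over dyadic $\rho\le s$ is $O(s)$.

(ii) Expand the exponential. The linear term is bounded because $|\mathbb EH_E|\le Cs$. For the other terms, use (5) and Lemma 2 with $h=0$ and $w(e,e')=C|t|/(1+d(e,e'))$. The row sums are $O(|t|s)$, and $\sum w^2\le Ct^2s^2\log 2s$. The moment bound follows on taking $t=\pm c/(s\sqrt{\log2s})$. □

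4.3. *Proof of Proposition 2.* For a block $B$, let $B^-$ be $B$ without its top and right sides. Let $H_B$ be the sum of $\epsilon_e$ over the edges located in $B^-$, and put
$$S_B=S\cap B^-,\qquad U_B=\mathbb E[H_B|\sigma_{\partial B}].$$
Given $\mathcal G_j$, the pairs $(\sigma|_B,Y|_{S_B})$ attached to the blocks of level $j$ are independent. Each has a law depending only on $\sigma_{\partial B}$. Thus $U_j=\sum_BU_B$, and $\mathbb EU_BU_{B'}=\mathbb EH_BH_{B'}$ for $B\ne B'$.

By Lemma 3(i), the pairs of blocks at distance at most $s_j$ contribute $O(L^2)$ to $\mathbb EU_j^2$. The remaining pairs account for all pairs of edges with $|z|\ge Cs_j$, and only for pairs with $|z|\ge s_j$. Each displacement $z$ corresponds to $4L^2$ ordered pairs of edges. So (6) gives
$$\mathbb EU_j^2=\frac{4L^2}{\pi^2}\,2\pi\log(L/s_j)+O(L^2).$$
Summing (6) over all $z\ne0$ gives the formula for $\mathbb EH^2$. □

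4.4. *Proof of Proposition 3.* By telescoping and Jensen's inequality,
$$\|U^*-U\|_2\le\sum_{j=j_*}^{J-1}\big\|\mathbb E[U_{j+1}-U_j|\mathcal G_j,Y]\big\|_2+\big\|\mathbb E[H-U_J|\mathcal G_J,Y]\big\|_2. \tag{7}$$

The last term can only increase if $Y$ is replaced by all the spins on the rows and columns through $S$. These lines cut each block of level $J$ into at most nine rectangles. By Lemma 3(i), each block then contributes a variable of norm $O(b)$. These $O(L^2/b^2)$ variables are centered and independent given $\mathcal G_J$. The last term of (7) is therefore $O(L)$.

Now fix $j_*\le j<J$, and write
$$s=s_j,\qquad \delta=(s/\ell)^{7/4}=\kappa b^{-2}s^{7/4}.$$
We have $U_{j+1}-U_j=\sum_BD_B$, where $D_B=\mathbb E[H_B|\mathcal G_{j+1}]-U_B$. Lemma 3(i) gives $\|D_B\|_4\le Cs$. Put $\widehat D_B=\mathbb E[D_B|\mathcal G_j,Y]$. We claim that
$$\|\widehat D_B\|_1\le C\delta^{1/4}s. \tag{8}$$
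It suffices to prove this for $\delta\le c$.

The rows and columns at multiples of $b$ cut the torus into *cells*. Let $m_x$ be the conditional expectation of $\sigma_x$ given the spins on these lines. Given those spins, $D_B$ is fixed, and the $Y_x$ are independent with $Q$-densities $1+m_xg$. When $b=1$, we simply have $m_x=\sigma_x$.

Fix $\sigma_{\partial B}=\tau$. Let primes denote an independent copy under $\mathbb E_B^\tau$, and set
$$\Pi=\prod_{x\in S_B}(1+\kappa m_xm_x').$$
Two applications of the Cauchy–Schwarz inequality, together with $\mathbb E^\tau_BD_B=0$, give
$$\begin{aligned}\big(\mathbb E_B^\tau|\widehat D_B|\big)^2&\le\int\Big(\mathbb E_B^\tau\Big[D_B\prod_{x\in S_B}(1+m_xg(y_x))\Big]\Big)^2dQ^{\otimes S_B}(y)\\&=\mathbb E_B^\tau[D_BD_B'(\Pi-1)]\le\mathbb E_B^\tau[D_B^2]\,\big(\mathbb E_B^\tau(\Pi-1)^2\big)^{1/2}.\end{aligned} \tag{9}$$
Expanding the product shows that $\mathbb E^\tau_B\Pi\ge1$. Since $0\le\Pi\le\exp(\kappa\sum m_xm_x')$, it follows that
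$$\mathbb E_B^\tau(\Pi-1)^2\le\sum_{k\ge1}\frac{(2\kappa)^k}{k!}\sum_{x_1,\dots,x_k\in S_B}\Big(\mathbb E_B^\tau\prod_im_{x_i}\Big)^2. \tag{10}$$

Let $d_i$ be the distance from $x_i$ to $\partial B\cup\{x_n:n\ne i\}$. By (F1) and Ginibre's inequality, $|m_x|\le Cb^{-1/8}$ always holds. If $d_i\ge10b$, choose a rectangle made of cells that contains $\Lambda_{d_i/10}(x_i)$ and is contained in $\Lambda_{d_i/3}(x_i)$. These rectangles are disjoint and avoid the cells of the other points. Given the spins outside their interiors, the corresponding $m_{x_i}$ are independent and have the same means as the $\sigma_{x_i}$. Hence
$$\Big|\mathbb E_B^\tau\prod_im_{x_i}\Big|\le\prod_iC(b+d_i)^{-1/8}.$$
We can now apply Lemma 2 on $S_B$ with
$$w(x,y)=C\kappa(b+d(x,y))^{-1/4},\qquad h(x)=C\kappa(b+d(x,\partial B))^{-1/4}. \tag{11}$$
The row sums of $w$ and $\sum h$ are $O(\delta)$, and $\sum w^2=O(\delta^2)$. So (10) is $O(\delta)$, uniformly in $\tau$, and (9) proves (8).

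By Hölder's inequality,
$$\|\widehat D_B\|_2\le\|\widehat D_B\|_1^{1/3}\|\widehat D_B\|_4^{2/3}\le C\delta^{1/12}s.$$
The $\widehat D_B$ are centered and independent given $\mathcal G_j$. The $j$th term of (7) is therefore at most $CL(s_j/\ell)^{7/48}$. Since $s_{j_*}\le2\ell$, these terms sum to $O(L)$. □

4.5. *Proof of Proposition 4.* Here $s_{j_*}\asymp r\asymp\ell$, and $r^{7/4}\ge b^2/\kappa$. Let $T^\sigma$ be the statistic (4) with $\sigma$ in place of $X$. For a box $A$ of side $O(r)$, (5) gives
$$\sum_{x,y\in S\cap A}\mathbb E\sigma_x\sigma_y\le C(r/b)^2+C(r/b)^4r^{-1/4}\le Cb^{-4}r^{15/4}. \tag{12}$$
The same bound holds in the plane.

4.5.1. *The noise term.* With $\xi_x=X_x-\sigma_x$,
$$T-T^\sigma=\lambda\sum_{x\in S}\sum_{v\in\mathcal V}\xi_x\xi_{x+v}+\lambda\sum_{x\in S}\xi_x\sum_{v\in\mathcal V\cup(-\mathcal V)}\sigma_{x+v}.$$
Given $\sigma$, the $\xi_x$ are independent and centered. The unordered pairs $\{x,x+v\}$ in the first sum are distinct. By (3) and (12),
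$$\|T-T^\sigma\|_2^2\le C\lambda^2\frac{L^2}{b^2}\Big(\frac{r^2}{b^2\kappa^2}+\frac{r^{15/4}}{b^4\kappa}\Big)\le CL^2\big((\ell/r)^{7/2}+(\ell/r)^{7/4}\big)\le CL^2.$$

4.5.2. *The signal term.* Write $T^\sigma=\sum_BT_B$, where $B$ runs over the blocks of level $j_*$ and $T_B$ collects the terms with $x\in S_B$. Put $\zeta_B=T_B-U_B$.

Split the blocks into a bounded number of families, so that the $\zeta_B$ of each family depend only on a box of radius $L/10$. By Lemma 1, it suffices to prove that $\langle(\sum_B\zeta_B)^2\rangle\le CL^2$ for each family, viewed in the plane.

Lebowitz's inequality and (12) give
$$\langle T_B^2\rangle\le C\lambda^2b^{-8}r^{15/2}\le Cr^2.$$
Lemmas 1 and 3(i) give $\langle U_B^2\rangle\le Cr^2$. Hence $\langle\zeta_B^2\rangle\le Cr^2$.

Suppose that the lower left corners of $B$ and $B'$ are at Euclidean distance $R\ge Cr$. By the Markov property,
$$\langle\zeta_B\zeta_{B'}\rangle=\langle(T_B-H_B)(T_{B'}-H_{B'})\rangle.$$
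Now $T_B-H_B$ is a linear combination of centered products $\sigma_{x_i}\sigma_{x_i+v_i}$, with coefficients $c_i$, say. Since $H_B$ has $2b^2|S_B|$ terms, the choice of $\lambda$ gives
$$\sum_ic_ia(v_i)=|S_B|\Big(\lambda\sum_{v\in\mathcal V}a(v)-\frac{2b^2}\pi\Big)=0,\qquad \sum_i|c_i||v_i|^{3/4}\le Cr^2.$$
By (2), the covariance of a product from $B$ and one from $B'$ is
$$a(v)a(w)R^{-2}+O\big(|v|^{3/4}|w|^{3/4}rR^{-3}\big).$$
The leading terms cancel, so $|\langle\zeta_B\zeta_{B'}\rangle|\le Cr^5R^{-3}$. Consequently $\sum_{B'}|\langle\zeta_B\zeta_{B'}\rangle|\le Cr^2$ for every $B$. There are $O(L^2/r^2)$ blocks, and the proposition follows. □

## 5. Proof of Theorem 1.

Since $|\mathbb EH|\le CL$, we have $\mathcal I=\|\mathbb E[H|Y]\|_2^2+O(L^2)$. We may assume that $L$ is large.

If $L/b<8$, then $\mathcal I_0=O(L^2)$. A bounded number of rows and columns contain $S$ and cut the torus into rectangles with sides at most $L/4$. Conditioning on their spins and using Lemma 3(i) gives $\mathcal I=O(L^2)$.

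Now let $L/b\ge8$. As $U^*-U$ is orthogonal to $U$, Propositions 2 and 3 give
$$\|U^*\|_2^2=\mathcal I_0+O(L^2).$$
Moreover, $\mathbb E[H|Y]$ is the orthogonal projection of $U^*$ on the functions of $Y$. If $\ell>cL$, it follows that $\mathcal I$ and $\mathcal I_0$ are both $O(L^2)$. If $\ell\le cL$, Propositions 3 and 4 give
$$\|U^*\|_2^2-\|\mathbb E[H|Y]\|_2^2=\|U^*-\mathbb E[H|Y]\|_2^2\le\|U^*-T\|_2^2\le CL^2. \tag{13}$$
This proves the theorem. □

## 6. Proof of Theorems 2, 3 and 4.

6.1. *A conditional limit theorem.* Put $N=\frac8\pi L^2\log L$. By Lemma 3(ii) and Jensen's inequality, the exponential moments of any fixed order of $H/\sqrt N$, and of all its conditional expectations, are bounded as $L\to\infty$.

**Lemma 4.** *Let $j=j_L\in[3,J]$ satisfy $s_j/L\to0$ and $\log s_j/\log L\to\theta$. Let $\mathcal F=\mathcal G_j$, or else let $j=j_*$ and let $\mathcal F$ be generated by $\mathcal G_j$ and $Y$. Put $W=(H-\mathbb E[H|\mathcal F])/\sqrt N$. If $t_L\to t$, then*
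$$\mathbb E[e^{t_LW}|\mathcal F]\to e^{\theta t^2/2}\qquad\text{in }L^1.$$

*Proof.* Write $s=s_j$. Given $\mathcal F$, the variable $W$ is the sum of the independent centered variables $W_B=(H_B-\mathbb E[H_B|\mathcal F])/\sqrt N$. By Lemma 3(ii), $\mathbb EW_B^4\le C(s/L)^4$. Hence $\sum_B\mathbb EW_B^4\to0$.

Put $v_B=\mathbb E[W_B^2|\mathcal F]$. Propositions 2 and 3 give $\sum_B\mathbb Ev_B=\mathbb EW^2\to\theta$. Each $v_B$ is a nonnegative function of $(\sigma_{\partial B},Y|_{S_B})$, with $\|v_B\|_2\le C(s/L)^2$. For blocks at distance $R\ge Cs$, Lemma 1 applied to $\mathbb E[v_B|\sigma]$ gives
$$|\operatorname{Cov}(v_B,v_{B'})|\le C(s/R)^\alpha(s/L)^4.$$
Therefore $\sum_Bv_B\to\theta$ in probability.

By Lyapunov's theorem, the conditional law of $W$ tends to $\mathcal N(0,\theta)$ in probability. The exponential moments of $W$ are bounded, so truncation gives the claim. □

6.2. *Proof of Theorem 2.* Here $J\to\infty$, because $L/b\ge L/\ell$. First apply Lemma 4 with $\mathcal F=\mathcal G_j$, where $j\to\infty$ and $j=o(\log L)$. Then $\theta=1$, and $U_j/\sqrt N\to0$ by Proposition 2. Thus $H/\sqrt N\Rightarrow\mathcal N(0,1)$, and
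$$\mathbb Ee^{t_LH/\sqrt N}\to e^{t^2/2}.$$

Next let $\mathcal F$ be generated by $\mathcal G_{j_*}$ and $Y$, so that $\theta=1-\gamma$. Put $\Delta=\mathbb E[H|Y]/\sqrt N$. By (13), both $U^*/\sqrt N-\Delta$ and $T/\sqrt N-\Delta$ tend to zero in $L^2$. Lemma 4 gives
$$\mathbb E\big[e^{t_LH/\sqrt N}\big|\mathcal F\big]-e^{t\Delta+(1-\gamma)t^2/2}\to0$$
in probability. Both terms are bounded in $L^2$, so the convergence holds in $L^1$. Conditioning on $Y$, we obtain
$$\frac{d\mathbb P^Y_{\beta_c+t_L/\sqrt N}}{d\mathbb P^Y_{\beta_c}}=\frac{\mathbb E[e^{t_LH/\sqrt N}|Y]}{\mathbb Ee^{t_LH/\sqrt N}}=e^{t\Delta-\gamma t^2/2}+o_{L^1}(1).$$

Taking expectations shows that $\mathbb Ee^{t\Delta}\to e^{\gamma t^2/2}$ for every $t$. Hence $\Delta\Rightarrow\mathcal N(0,\gamma)$. Since $\mathcal I_0/N\to\gamma$, the choice $t_L=u_L\sqrt{N/\mathcal I_0}$ proves the stated expansion.

By Le Cam's third lemma, $T/\sqrt{\mathcal I_0}\Rightarrow\mathcal N(u,1)$ under $\beta_L$. This is the assertion about $\widehat\beta$. □

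6.3. *Proof of Theorem 3.* The density of $\mathbb P^Y_\beta$ with respect to $\mathbb P_0^Y=Q^{\otimes S}$ is $\mathbb E_\beta\prod_{x\in S}(1+\sigma_xg(y_x))$. By orthogonality and Griffiths' inequalities,
$$1+\chi^2(\mathbb P^Y_\beta,\mathbb P_0^Y)=\sum_{A\subset S}\kappa^{|A|}(\mathbb E_\beta\sigma_A)^2\le\sum_{A\subset S}\kappa^{|A|}(\mathbb E\sigma_A)^2.$$
The terms with $|A|=1$ vanish. Apply (5) and Lemma 2 on $S$, with $h=0$ and $w$ as in (11). The row sums are $O((L/\ell)^{7/4})$, and $\sum w^2=O((L/\ell)^{7/2})$. □

6.4. *Proof of Theorem 4.* We may assume that $\ell\le L$. Put $q(x)=\mathbb E\sigma_0\sigma_x$. By (3) and translation invariance,
$$\Big\|\mathcal M-b^2\sum_{x\in S}X_x\Big\|_2^2\le2L^2\ell^{7/4}+L^2\Big(b^2\sum_{x\equiv0\ (\mathrm{mod}\ b)}q(x)-\sum_xq(x)\Big).$$
By the reflection inequality of Messager and Miracle-Solé [19], $q$ is nonincreasing in each $|x_i|\le L/2$. So, for $x$ off the axes, $b^2q(x)$ is at most the sum of $q$ over the $b\times b$ square that extends from $x$ toward the origin. These squares are disjoint.

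By (5), the sites on the axes contribute at most $b^2+CbL^{3/4}$ to the bracket. Therefore
$$\mathbb E\operatorname{Var}(\mathcal M|Y)\le CL^{15/4}\,\ell/L.$$
Finally, (F1) and Griffiths' inequality give $\operatorname{Var}\mathcal M\ge cL^{15/4}$. □

## 7. Proof of Proposition 1.

We use the free fermion representation of Schultz, Mattis and Lieb [23]; see also Palmer [20]. It writes the four-spin correlation as a determinant. We show that each pair of spins enters this determinant, to leading order, through an antisymmetric $2\times2$ matrix. Such a matrix has one free entry, which gives the product form in (2).

7.1. *The fermions.* Start with a wide vertical strip with free sides. Let $\mathsf X_j,\mathsf Y_j,\mathsf Z_j$ be the Pauli matrices of column $j$, where $\mathsf Z_j$ is the spin. At $\beta=\beta_c$, the transfer matrix is
$$V\propto V_2^{1/2}V_1V_2^{1/2},\qquad V_1=e^{\beta\sum\mathsf X_j},\qquad V_2=e^{\beta\sum\mathsf Z_j\mathsf Z_{j+1}}.$$
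It is symmetric with positive entries. Normalize it to have norm one, and let $\Omega$ be its positive unit eigenvector.

The operators
$$\psi_j^1=\Big(\prod_{n<j}\mathsf X_n\Big)\mathsf Z_j,\qquad \psi_j^2=\Big(\prod_{n<j}\mathsf X_n\Big)\mathsf Y_j$$
are anticommuting self-adjoint involutions. A linear combination of them with coefficient vector $h$ therefore has norm at most $\sqrt2\|h\|_{\ell^2}$. Also
$$\mathsf X_j=i\psi_j^1\psi_j^2,\qquad \mathsf Z_j\mathsf Z_{j+1}=i\psi_j^2\psi_{j+1}^1.$$

A *point* $\mu$ consists of a site $(j,t)$ and an index in $\{1,2\}$, and $\psi_\mu$ denotes the corresponding operator inserted in row $t$. Correlations are taken in the state $\Omega$, with the rows ordered and with the fermionic sign. They obey Wick's Pfaffian rule. Indeed, $V$ is a product of exponentials of quadratic forms, and $\Omega$ is a limit of normalized powers of $V$ applied to the Fock vacuum $\{\mathsf X_j=1\}$.

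Let $G(\mu,\nu)=\langle\psi_\mu\psi_\nu\rangle$ for $\mu\ne\nu$, and $G(\mu,\mu)=0$. The kernel $G$ is antisymmetric, and its block between any two rows has norm at most $C$. We let the width of the strip tend to infinity, along a subsequence on which $G$ converges. The spin correlations converge to those of the plane.

7.2. *The propagator.* Conjugation by $V$ acts on the fermions by a matrix $\mathsf R$ of bounded range: $V^{-1}\psi V=\mathsf R\psi$. Define
$$(\mathsf D\varphi)_t=\tfrac12(\varphi_t-\mathsf R\varphi_{t-1}).$$
The anticommutation relations give $\mathsf D(G+\mathrm{Id})=\mathrm{Id}$. They also give the Fourier symbol
$$\mathsf R(k)=e^{-\beta\mathsf N_k}e^{2\beta\mathsf N_0}e^{-\beta\mathsf N_k},\qquad \mathsf N_k=\begin{pmatrix}0&ie^{-ik}\\-ie^{ik}&0\end{pmatrix}.$$
This matrix is positive with determinant one. Since $\sinh2\beta_c=1$, half its trace is $2-\cos k$. Its eigenvalues are thus $e^{\pm\omega(k)}$, where $\sinh(\omega/2)=\sin(k/2)$ on $[0,2\pi]$.

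As $\omega>0$ almost everywhere, the equation $\mathsf D\varphi=0$ has no nonzero solution with $\sup_t\|\varphi_t\|_{\ell^2}<\infty$. It follows that
$$(G+\mathrm{Id})\mathsf D\varphi=\varphi\qquad\text{for finitely supported }\varphi. \tag{14}$$
The same uniqueness identifies $G$. Let $P(k)$ be the spectral projection of $\mathsf R(k)$ for $e^{-\omega(k)}$. The $2\times2$ block of $G+\mathrm{Id}$ at displacement $z=(j,t)$ is
$$\frac1\pi\int_0^{2\pi}e^{ikj-|t|\omega(k)}\big(P(k)-\mathbf 1_{t<0}\,\mathrm{Id}\big)\,dk.$$

The function $\log\mathsf R=\omega(\mathrm{Id}-2P)$ is smooth and periodic. At the endpoints, $\omega$ vanishes, with $\omega'(0)=1$ and $\omega'(2\pi)=-1$. Hence $P$ is smooth on $[0,2\pi]$, and $P(2\pi)=\mathrm{Id}-P(0)$.

Use a smooth partition of unity and integrate by parts twice. Near the endpoints, the derivative of the exponent has modulus at least $c|z|$, and its higher derivatives are $O(|z|)$. Away from the endpoints, the integral is $O(e^{-c|t|}(1+|j|)^{-2})$. We obtain
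$$G(z)=\Gamma(z)+O(|z|^{-2}),\qquad \Gamma(z)=\frac1\pi\left(\frac{P(0)}{t-ij}+\frac{\mathrm{Id}-P(0)}{t+ij}\right). \tag{15}$$
Since $P(0)$ is a projection of rank one,
$$\det\Gamma(z)=\frac1{\pi^2|z|^2}. \tag{16}$$

7.3. *Inserting a pair of spins.* The spin product across an edge is represented by a product of two linear forms in nearby fermions. For a horizontal edge this was seen above. For a vertical edge, the insertion replaces $V$ by
$$\mathsf Z_jV\mathsf Z_j=V\,V_2^{-1/2}e^{-2\beta\mathsf X_j}V_2^{1/2},$$
and $e^{-2\beta\mathsf X_j}=\psi_j^1(\cosh2\beta\,\psi_j^1-i\sinh2\beta\,\psi_j^2)$.

Let $f=\sigma_x\sigma_y$ and $\rho=|x-y|$. Join the lower of the two sites to the other by a horizontal segment followed by a vertical one. Multiplying along this path represents $f$ as an ordered product of linear forms. Let $\Xi_f$ be the matrix whose columns are their coefficients, and let $A_f$ be the antisymmetric matrix of their ordered pair correlations. Then $\operatorname{Pf}A_f=\langle f\rangle>0$. Put
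$$K_f=\Xi_fA_f^{-1}\Xi_f^{\mathsf T}.$$
This kernel is antisymmetric and supported within bounded distance of the path.

Wick's rule and the Schur complement formula give two identities. For points away from the path, the kernel $G_f(\mu,\nu)=\langle\psi_\mu\psi_\nu f\rangle/\langle f\rangle$, taken with zero diagonal, satisfies
$$G_f=G-GK_fG. \tag{17}$$
For a second pair $f'$ away from the first,
$$\left(\frac{\langle ff'\rangle}{\langle f\rangle\langle f'\rangle}\right)^2=\det(\mathrm{Id}-K_fGK_{f'}G). \tag{18}$$

**Lemma 5.** *On the points of $\Lambda_{C\rho}(x)$ away from the path, $G$ and $G_f$ have operator norm $O(\rho)$.*

*Proof.* Work in a strip containing this box, and consider the block of $G_f$ between rows $t\ge t'$. The factors $\mathsf Z$ along the path cancel, except at $x$ and $y$. Passing such a factor through $\psi_\mu$ produces only a sign that depends on $\mu$. After these signs are absorbed in the test vectors $h,h'$, the bilinear form of $\langle f\rangle G_f$ becomes
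$$\Omega^{\mathsf T}F_3\,\psi(h)\,F_2\,\psi(h')\,F_1\Omega.$$
Here the $F_i$ are products of transfer matrices and of the two remaining spin operators. If $t=t'$, setting the diagonal to zero changes the norm of the block of $G_f$ by at most one.

For $z\in\{x,y\}$, let
$$d_z=\min\{|z_2-t|,\ |z_2-t'|,\ \lfloor d(x,y)/3\rfloor\}.$$
The boxes $\Lambda_{d_z}(z)$ are disjoint, and their interiors avoid the rows $t,t'$. Sum over the spins inside them first, using (F1) and Ginibre's inequality. This bounds the entries of $F_1\Omega$, $F_2$ and $\Omega^{\mathsf T}F_3$ in absolute value by those of $\Omega$, $V^{t-t'}$ and $\Omega^{\mathsf T}$, with an extra factor $C(1+d_z)^{-1/8}$ for each spin involved. These three positive arrays have norm one.

Since $\langle f\rangle\ge c\rho^{-1/4}$ in the limit, the block of $G_f$ has norm at most $Cn(t)n(t')$, where
$$n(t)=1+\left(\frac\rho{1+\operatorname{dist}(t,\{x_2,y_2\})}\right)^{1/4}.$$
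Over the $O(\rho)$ rows in question, $\sum_tn(t)^2\le C\rho$. This proves the claim for $G_f$. For $G$, the same conclusion holds with $n=1$. □

7.4. *Reduction to a $2\times2$ matrix.* Fix a large constant $C_1$. Let $\chi$ be a cutoff that equals $1$ on $\Lambda_{C_1\rho}(x)$, vanishes outside $\Lambda_{2C_1\rho}(x)$, and has Lipschitz constant $O(1/\rho)$. The commutator $\mathsf C=\mathsf D\chi-\chi\mathsf D$ has norm $O(1/\rho)$. It is supported in an annulus away from the path.

Let $\nu$ lie outside $\Lambda_{3C_1\rho}(x)$. Then $\mathsf D(\chi G(\cdot,\nu))=\mathsf CG(\cdot,\nu)$. By (14),
$$G(\mu,\nu)=(G\mathsf CG)(\mu,\nu)$$
for every $\mu$ in the support of $K_f$. Hence $GK_fG=G\widetilde K_fG$ between points outside $\Lambda_{3C_1\rho}(x)$, where, by (17),
$$\widetilde K_f=-\mathsf C^{\mathsf T}GK_fG\,\mathsf C=\mathsf C^{\mathsf T}(G_f-G)\mathsf C.$$
This kernel is antisymmetric and supported on $O(\rho^2)$ points. Lemma 5 gives $\|\widetilde K_f\|\le C/\rho$.

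The sum of its $2\times2$ blocks over all pairs of sites is antisymmetric. It is therefore of the form
$$k_f\mathsf J,\qquad \mathsf J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad |k_f|\le C\rho.$$
We make all choices covariant under translations, so that $k_f$ depends only on $y-x$.

Now take $f=\sigma_0\sigma_v$ and $f'=\sigma_z\sigma_{z+w}$, with $\rho=|v|$, $\rho'=|w|$ and $|z|\ge C(\rho\vee\rho')$. By cyclicity of the determinant, we may replace $K_f$ and then $K_{f'}$ in (18) by $\widetilde K_f$ and $\widetilde K_{f'}$.

By (15), the part of $G$ between the two supports has Hilbert–Schmidt norm $O(\rho\rho'/|z|)$. In the same norm, it differs from the kernel with constant blocks $\Gamma(\pm z)$ by $O(\rho\rho'(\rho\vee\rho')/|z|^2)$. Thus $\widetilde K_fG\widetilde K_{f'}G$ has trace norm $O(\rho\rho'/|z|^2)$, and its trace is
$$k_fk_{f'}\operatorname{Tr}\big(\mathsf J\Gamma(-z)\mathsf J\Gamma(z)\big)+O\big(\rho\rho'(\rho\vee\rho')|z|^{-3}\big).$$
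Antisymmetry gives $\Gamma(-z)=-\Gamma(z)^{\mathsf T}$. Since $\Gamma^{\mathsf T}\mathsf J\Gamma=(\det\Gamma)\mathsf J$, the last trace equals $2\det\Gamma(z)$.

Expand the determinant to first order, use (16), and take the positive square root in (18). This gives
$$\frac{\langle f;f'\rangle}{\langle f\rangle\langle f'\rangle}=-\frac{k_fk_{f'}}{\pi^2|z|^2}+O\big(\rho\rho'(\rho\vee\rho')|z|^{-3}\big).$$
By (F1), this is (2) with $a(v)=\pm i\langle f\rangle k_f/\pi$, and $|a(v)|\le C|v|^{3/4}$. The sign is common to all $v$ and remains to be chosen.

7.5. *The coefficients.* For two horizontal edges, Wick's rule and (15) give the covariance $\det\Gamma(z)+O(|z|^{-3})$. By (16), we can choose the sign so that $a((1,0))=1/\pi$.

Take $w=(1,0)$ in (2) and let $|z|\to\infty$. Griffiths' inequality shows that every $a(v)$ is real and nonnegative. Lattice symmetry then gives $a(v)=1/\pi$ whenever $|v|=1$.

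Finally, take $w=v$ and $z=Kv$ in (2), and compare with (F1). For every large $K$,
$$\limsup_{|v|\to\infty}\left|\frac{a(v)^2}{|v|^2\langle\sigma_0\sigma_v\rangle^2}-\frac14\right|\le\frac CK.$$
Letting $K\to\infty$ completes the proof of Proposition 1. □
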